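# Fractional Poincaré constants of cylinders by stretching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chowdhury, Csató, Roy and Sk proved that the regional fractional Poincaré constant of a strip, and the Dirichlet constant of a cylinder, equal the corresponding constants of the cross-section. We deduce both theorems from one observation: when a function is stretched along the cylinder with its $L^2$ norm fixed, its energy decreases to the total energy of its slices. This gives the upper and lower bounds together, for every open cross-section. We also prove the threshold $s=1/2$ for the strip directly. Beyond elementary integration, only Plancherel's theorem is used.

## 1. Introduction

Fix $0<s<1$. All test functions are real. On $\mathbb R^k$ let
$$
K_k(z)=\frac{C_{k,s}}{|z|^{k+2s}},\qquad 
C_{k,s}=\left(\int_{\mathbb R^k}\frac{1-\cos z_1}{|z|^{k+2s}}\,dz\right)^{-1}.
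$$
For a nonempty open set $G\subset\mathbb R^k$ put
$$
E_G(f)=\frac12\int_G\int_G (f(X)-f(Y))^2K_k(X-Y)\,dX\,dY .
$$
The *regional* and *Dirichlet* Poincaré constants are
$$
P^1_{k,s}(G)=\inf E_G(f),\qquad P^2_{k,s}(G)=\inf E_{\mathbb R^k}(f),
$$
where both infima are over $f\in C_c^\infty(G)$ with $\|f\|_2=1$. In [4] they are taken over the closures of $C_c^\infty(G)$ in the corresponding Sobolev norms, which gives the same numbers.

**Theorem.** *Let $m,d\ge1$ and $n=m+d$.*

**(a)** *For every nonempty open set $\omega\subset\mathbb R^d$,*
$$
P^1_{n,s}(\mathbb R^m\times\omega)=P^1_{d,s}(\omega),\qquad 
P^2_{n,s}(\mathbb R^m\times\omega)=P^2_{d,s}(\omega).
$$

**(b)** *The common value $P^1_{n,s}(\mathbb R^{n-1}\times(-1,1))=P^1_{1,s}((-1,1))$ is zero if $s\le\frac12$. If $s>\frac12$, it is at least $4^{-s}C_{1,s}\left(1-\frac1{2s}\right)>0$.*

This contains the main results of [4], Theorems 1.1 and 1.2, in full.

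### Previous results

Chowdhury, Csató, Roy and Sk [4] proved the regional equality for $\omega=(-1,1)$, together with the threshold $s=\frac12$. They proved the Dirichlet equality for bounded $\omega$, answering a question of Yeressian [10]. Their proof has four parts.

1. The upper bounds come from splitting the energy of a product function into three integrals and treating each one.
2. The regional lower bound uses the Loss–Sloane decomposition into lines [8], hyperspherical coordinates and Beta function identities.
3. The Dirichlet lower bound uses a Picone inequality and the existence, positivity and regularity of the first eigenfunction of $\omega$.
4. The threshold uses Dyda's fractional Hardy inequality [6] and the Lions–Magenes density theorem [7].

The simplest earlier proof of the Dirichlet equality that I know is by Ambrosio, Freddi and Musina [1], for bounded Lipschitz $\omega$. They use the Fourier transform to bound the energy below by the energy of the slices, and above by an auxiliary anisotropic form. They compute the first eigenvalue of that form on finite cylinders using products of eigenfunctions, and let the length tend to infinity. This also gives a convergence rate. The regional constant is not treated.

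Mohanta and Sk [9] extended the methods of [4] to $L^p$ energies, again with the regional equality restricted to strips.

Deng and Yang [5, Lemma 2.1] recently proved a dimension reduction for a Hardy–Maz'ya constant, by an argument that can be adapted to (a). The lower bound takes norms in the free variables and mollifies the resulting function. The upper bound splits a product test function and estimates the error. They also use a partial Fourier transform in their study of extremizing sequences. The total energy of the slices also appears in the thin-domain limit of Braides, Pinamonti and Solci [3].

### What is new

The contribution is the proof.

- One identity, (4) below, replaces parts 1–3. It needs no eigenfunction, auxiliary form, finite cylinder, mollification, special function or error estimate.
- The regional and Dirichlet cases are proved at the same time, with no boundedness or regularity assumption on $\omega$.
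- Two short computations on an interval replace the theorems quoted in part 4.

The use of the Fourier symbol in this problem is due to [1]. The difference between the regional and Dirichlet energies is the standard "killing" term of censored processes [2]. The point here is that stretching leaves this term unchanged and acts monotonically on the symbol. The argument is specific to the quadratic energies of [4].

## 2. Proof of (a)

### Three formulas

By rotation and scaling, the definition of $C_{k,s}$ says that
$$
\int_{\mathbb R^k}(1-\cos(\zeta\cdot z))\,K_k(z)\,dz=|\zeta|^{2s}. \tag{1}
$$

The kernels in different dimensions are related by
$$
\int_{\mathbb R^m}K_n(h,z)\,dh=K_d(z)\qquad(z\in\mathbb R^d\setminus\{0\}). \tag{2}
$$
Indeed, the substitution $h=|z|h'$ shows that the left side is $cK_d(z)$ for a constant $c$. Multiplying by $1-\cos z_1$ and integrating in $z$ gives $c=1$, by (1) in dimensions $n$ and $d$.

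Finally, for $f\in C_c^\infty(G)$ with unitary Fourier transform $\hat f$,
$$
E_G(f)=\int_{\mathbb R^k}|\zeta|^{2s}|\hat f(\zeta)|^2\,d\zeta-\int_G\kappa_Gf^2,
\qquad \kappa_G(X)=\int_{\mathbb R^k\setminus G}K_k(X-Y)\,dY. \tag{3}
$$
To see this, note that Plancherel's theorem gives
$$
\tfrac12\|f(\cdot+z)-f\|_2^2=\int(1-\cos(\zeta\cdot z))\,|\hat f(\zeta)|^2\,d\zeta .
$$
So by (1), the first integral in (3) is $E_{\mathbb R^k}(f)$. The second is the part of $E_{\mathbb R^k}(f)$ coming from pairs with exactly one point in $G$. In particular, both are finite.

### The stretching identity

Let $D=\omega$ in the regional case and $D=\mathbb R^d$ in the Dirichlet case. Write points of $\mathbb R^m\times\mathbb R^d$ as $(x,y)$, with dual variables $(\xi,\eta)$.

**Lemma.** *For $u\in C_c^\infty(\mathbb R^m\times\omega)$ and $t>0$, let $u_t(x,y)=t^{m/2}u(tx,y)$. Then*
$$
\inf_{t>0}E_{\mathbb R^m\times D}(u_t)=\int_{\mathbb R^m}E_D\big(u(x,\cdot)\big)\,dx. \tag{4}
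$$

*Proof.* By (2), $\kappa_{\mathbb R^m\times D}(x,y)=\kappa_D(y)$, which does not depend on $x$. Also $\widehat{u_t}(\xi,\eta)=t^{-m/2}\hat u(\xi/t,\eta)$. Hence (3) gives
$$
E_{\mathbb R^m\times D}(u_t)=\int_{\mathbb R^n}\big(t^2|\xi|^2+|\eta|^2\big)^s|\hat u|^2\,d\xi\,d\eta-\int_{\mathbb R^m\times D}\kappa_D(y)\,u^2\,dx\,dy .
$$
The right side is nondecreasing in $t$. By dominated convergence, its infimum is its value at $t=0$. Plancherel's theorem in $x$ gives
$$
\int_{\mathbb R^m}|\hat u(\xi,\eta)|^2\,d\xi=\int_{\mathbb R^m}\big|\widehat{u(x,\cdot)}(\eta)\big|^2\,dx .
$$
So the value at $t=0$ is formula (3) for $E_D(u(x,\cdot))$, integrated in $x$. ∎

### Conclusion

Take the infimum of (4) over all $u\in C_c^\infty(\mathbb R^m\times\omega)$ with $\|u\|_2=1$.

The left side gives the Poincaré constant of the cylinder, because $u\mapsto u_t$ preserves this class and $u_1=u$.

The right side gives the corresponding constant $P$ of $\omega$. Indeed, every slice $u(x,\cdot)$ lies in $C_c^\infty(\omega)$, so the right side is at least $P\int\|u(x,\cdot)\|_2^2\,dx=P$. For $u(x,y)=v(x)w(y)$, with $v\in C_c^\infty(\mathbb R^m)$ and $w\in C_c^\infty(\omega)$ of unit norm, it equals $E_D(w)$, whose infimum is $P$. ∎

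**Remark.** Taking $t=1$ in (4) gives
$$
\int_{\mathbb R^m}E_\omega(u(x,\cdot))\,dx\le E_{\mathbb R^m\times\omega}(u).
$$
This is an integrated regional analogue of $|\nabla_yu|^2\le|\nabla u|^2$. The lack of such an estimate is the difficulty singled out in the introduction of [4].

## 3. Proof of (b)

By (a), only the interval remains. An affine change of variable gives $P^1_{1,s}((-1,1))=4^{-s}P^1_{1,s}((0,1))$. Let $T=\{(x,y):0<y<x<1\}$. Then $E_{(0,1)}=C_{1,s}Q$, where
$$
Q(f)=\iint_T\frac{(f(x)-f(y))^2}{(x-y)^{1+2s}}\,dx\,dy .
$$

**The case $s>\frac12$.** Let $f\in C_c^\infty((0,1))$. Since $f$ vanishes near $0$, Fubini's theorem applies to each of the two terms in
$$
\iint_T\frac{f(x)-f(y)}{x^2}\,dx\,dy
=\int_0^1\frac{f(x)}x\,dx-\int_0^1f(y)\Big(\frac1y-1\Big)dy=\int_0^1f .
$$
(This is a form of the classical comparison of $f(x)$ with its mean over $(0,x)$; compare [7, Ch. 1, §11].) By Cauchy–Schwarz and $x-y\le x$,
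$$
\Big(\int_0^1f\Big)^2\le Q(f)\iint_Tx^{2s-3}\,dx\,dy=\frac{Q(f)}{2s-1}.
$$
Since $x-y\le1$ on $T$, it follows that
$$
\int_0^1f^2=\Big(\int_0^1f\Big)^2+\iint_T(f(x)-f(y))^2\,dx\,dy\le\frac{2s}{2s-1}\,Q(f).
$$
This is the stated lower bound.

**The case $s\le\frac12$.** Let $\varepsilon>0$. Use $(x-y)^{-1-2s}\le(x-y)^{-2}$, substitute $y=rx$, and apply $0\le1-r^\varepsilon\le\varepsilon|\log r|$. This gives
$$
Q(x^\varepsilon)\le\int_0^1x^{2\varepsilon-1}\,dx\int_0^1\Big(\frac{1-r^\varepsilon}{1-r}\Big)^2dr
\le\frac\varepsilon2\int_0^1\Big(\frac{\log r}{1-r}\Big)^2dr .
$$
The last integral is finite, so $Q(x^\varepsilon)\to0$ as $\varepsilon\to0$.

Fix a smooth $\varphi:\mathbb R\to[0,1]$ with $\varphi=0$ on $(-\infty,\frac32]$ and $\varphi=1$ on $[2,\infty)$. Set
$$
f_\varepsilon(x)=\varphi\big(x^\varepsilon+(1-x)^\varepsilon\big).
$$
The argument of $\varphi$ tends to $1$ at both endpoints, so $f_\varepsilon\in C_c^\infty((0,1))$. As $\varepsilon\to0$, we have $f_\varepsilon\to1$ pointwise on $(0,1)$, so $\|f_\varepsilon\|_2\to1$. Since $\sqrt Q$ is a seminorm invariant under $x\mapsto1-x$,
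$$
Q(f_\varepsilon)\le\|\varphi'\|_\infty^2\,Q\big(x^\varepsilon+(1-x)^\varepsilon\big)\le4\|\varphi'\|_\infty^2\,Q(x^\varepsilon)\longrightarrow0 .
$$
Thus the constant is zero. This completes the proof of the Theorem. ∎

## Appendix. The vanishing criterion for $s<\frac12$

This appendix is independent of the proof above. Theorem 1.4 of [4] states that $P^1_{n,s}(\Omega)=0$ for $s<\frac12$ when $\Omega$ is Lipschitz and satisfies an integral condition at infinity. That result also has a short proof, which shows that the condition at infinity is unnecessary.

**Proposition.** *If $s<\frac12$ and $\Omega\subset\mathbb R^n$ is a nonempty open set with locally Lipschitz boundary, then $P^1_{n,s}(\Omega)=0$.*

*Proof.* Let $g:\mathbb R^n\to[0,1]$ be $L$-Lipschitz. Every pair contributing to $E_\Omega(g)$ has a point where $g\ne0$, so
$$
E_\Omega(g)\le|\Omega\cap\{g\ne0\}|\int_{\mathbb R^n}\min(1,L^2|z|^2)K_n(z)\,dz
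=c_{n,s}L^{2s}\,|\Omega\cap\{g\neq0\}|. \tag{5}
$$
Fix $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ on $B_1$, and put $\psi_R=\psi(\cdot/R)$. Let $\chi_\delta$ be the mollification at scale $\delta$ of the indicator of $\{\operatorname{dist}(\cdot,\Omega^c)>2\delta\}$. Then $\psi_R\chi_\delta\in C_c^\infty(\Omega)$.

Fix $R$ and let $\delta\to0$. The function $\psi_R(1-\chi_\delta)$ is $O(1/\delta)$-Lipschitz. In $\Omega$ it is nonzero only at points of $B_{2R}$ within $3\delta$ of $\partial\Omega$. These points form a set of measure $O(\delta)$, since a compact part of $\partial\Omega$ is covered by finitely many Lipschitz graphs. So its $L^2(\Omega)$ norm tends to zero, and by (5) its energy is $O(\delta^{1-2s})$.

The regional Poincaré inequality therefore passes from $\psi_R\chi_\delta$ to $\psi_R$. With $V(R)=|\Omega\cap B_R|$, a second use of (5) gives
$$
P^1_{n,s}(\Omega)\,V(R)\le E_\Omega(\psi_R)\le CR^{-2s}V(2R),
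$$
where $C$ is independent of $R$. If $P^1_{n,s}(\Omega)>0$, then $V(2R)\ge2^{n+1}V(R)>0$ for all large $R$. Iterating contradicts $V(R)\le|B_1|R^n$. ∎

## References

1. V. Ambrosio, L. Freddi, R. Musina, *Asymptotic analysis of the Dirichlet fractional Laplacian in domains becoming unbounded*, J. Math. Anal. Appl. 485 (2020), 123845; arXiv:1910.11611.
2. K. Bogdan, K. Burdzy, Z.-Q. Chen, *Censored stable processes*, Probab. Theory Related Fields 127 (2003), 89–152.
3. A. Braides, A. Pinamonti, M. Solci, *Dimension reduction of fractional Sobolev seminorms on thin domains*, arXiv:2603.13968.
4. I. Chowdhury, G. Csató, P. Roy, F. Sk, *Study of fractional Poincaré inequalities on unbounded domains*, Discrete Contin. Dyn. Syst. 41 (2021), no. 6; arXiv:1904.07170.
5. S. Deng, D. Yang, *Sharp fractional Hardy–Maz'ya remainders on half-spaces: angular reduction and energy stability*, arXiv:2610.31595.
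6. B. Dyda, *A fractional order Hardy inequality*, Illinois J. Math. 48 (2004), 575–588.
7. J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.
8. M. Loss, C. Sloane, *Hardy inequalities for fractional integrals on general domains*, J. Funct. Anal. 259 (2010), 1369–1379.
9. K. Mohanta, F. Sk, *On the best constant in fractional $p$-Poincaré inequalities on cylindrical domains*, arXiv:2103.16845.
10. K. Yeressian, *Asymptotic behavior of elliptic nonlocal equations set in cylinders*, Asymptot. Anal. 89 (2014), 21–35.
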